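\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\cu}{\bar u}

\title{Fair and efficient allocation of indivisible goods and chores\\ beyond two agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the division of indivisible items among agents with additive utilities of arbitrary sign. Aziz, Caragiannis, Igarashi and Walsh proved that two agents always have an allocation that is envy-free up to one item (EF1) and Pareto-optimal (PO), and asked about larger groups. We prove existence for any number of agents in two situations: when some allocation gives everybody non-negative utility, and when no two agents rank two sets of commonly disliked items in opposite ways. In the first situation, maximizing Nash welfare suffices. For three agents, it is enough that two of them have proportional utilities for the commonly disliked items. The utilities for the remaining items are arbitrary throughout. Finally, every three-agent instance has a PO allocation that meets five of the six EF1 constraints, including all four that involve a prescribed agent.
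\end{abstract}

\section{Introduction}
Imagine the staff of a clinic dividing up next month's duties and perks. Nobody wants the night shifts. Opinions on everything else differ: one doctor enjoys teaching, another dreads it, and a third would gladly work several nights in return for a conference trip. We would like a division that causes little envy and leaves no room for a mutually beneficial trade.

\citet{ACIW22} formalized this problem and extended envy-freeness up to one item (EF1) to it. Their main theorem on efficiency states that, for two agents with additive utilities, some allocation is both EF1 and Pareto-optimal (PO). They asked whether the same holds for three or more agents. The usual route to such a result is to maximize a weighted sum of utilities, which gives the stronger property of fractional Pareto-optimality (fPO). This route is closed, because EF1 and fPO are incompatible already for three agents \citep{MS26}.

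In this paper, we extend the two-agent theorem by working with PO directly. Call an item a \emph{common chore} if every agent has negative utility for it. Our results are the following.
\begin{itemize}
\item For any number of agents, an EF1 and PO allocation exists as soon as some allocation gives every agent non-negative utility (Theorem~\ref{thm:many}(a)). It suffices, for example, that a single agent has non-negative utility for the whole set of items. This extends the Nash welfare theorem of \citet{CKMPSW19} to instances with chores.
\item For any number of agents, an EF1 and PO allocation exists if no two agents rank two sets of common chores in opposite ways (Theorem~\ref{thm:many}(b)). Nothing is assumed about the other items.
\item For three agents, one agent may be arbitrary: an EF1 and PO allocation exists if the other two have proportional utilities for the common chores (Theorem~\ref{thm:three}). In particular, this covers three agents of two types.
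\item For three agents with arbitrary additive utilities, and for any chosen agent, some PO allocation satisfies EF1 in both directions between the chosen agent and each of the others. At most one of the six EF1 constraints then fails (Theorem~\ref{thm:five}).
\end{itemize}
In the first three results, PO cannot be replaced by fPO (Example~\ref{ex:fpo}). We do not settle the unrestricted three-agent problem. Moreover, our algorithmic guarantee is pseudo-polynomial for a fixed number of agents, whereas the two-agent algorithm is polynomial.

\subsection{Related Work}
For goods, an allocation of maximum Nash welfare is EF1 and PO \citep{CKMPSW19}, and EF1 is even compatible with fPO \citep{BKV18}. For chores, existence was shown for three agents by \citet{GMQ23} and in general by \citet{Mah26}. \citet{EPV24} showed the limits of welfare maximization as a method for chores.

When goods and chores are mixed, earlier results for more than two agents restrict the utilities for both kinds of items. \citet{AW20} treat ternary utilities and utilities with identical absolute values. \citet{LMM22} treat identical common chores together with goods that have the same value for everyone who likes them. These classes all fall under Theorem~\ref{thm:many}(b), although the cited papers also give polynomial-time algorithms and stronger fairness properties. \citet{HMW23} treat a class of lexicographic preferences.

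Another line of work allows all additive utilities and weakens EF1. Efficiency is compatible with proportionality up to one item \citep{AMS20}, envy-freeness up to $n-1$ reallocations \citep{BHSS25}, introspective envy-freeness up to one item \citep{BV25}, and envy-freeness up to one transfer \citep{LLTZ26}. The last two papers leave the question for EF1 itself open.

Several of our ideas have precedents. For divisible items, \citet{BMSY17} showed that Nash welfare retains its role whenever the agents can be given positive utilities; Theorem~\ref{thm:many}(a) is an indivisible counterpart. Its proof combines the transfer argument of \citet{CKMPSW19} with a bundling of chores and goods in the spirit of the meta-goods of \citet{ALMS25}. Theorem~\ref{thm:many}(b) uses a leximin argument, as in \citet{PR20}, on a scale inspired by egalitarian equivalence \citep{PS78}. Theorem~\ref{thm:five} uses a combinatorial lemma of \citet{Sca67}.

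\section{Our Model and Fairness Concepts}
There is a set $N=\{1,\dots,n\}$ of agents and a set $O$ of $m$ items. Agent $i$ has utility $u_i(o)\in\mathbb R$ for item $o$, and $u_i(X)=\sum_{o\in X}u_i(o)$ for $X\subseteq O$. An \emph{allocation} $\pi$ partitions $O$ into possibly empty bundles $\pi(1),\dots,\pi(n)$. It is \emph{Pareto-optimal} (PO) if no allocation makes every agent at least as well off and some agent better off. It is \emph{fractionally Pareto-optimal} (fPO) if no fractional allocation does so; equivalently, it maximizes $\sum_i w_iu_i(\pi(i))$ for some positive weights $w_i$.

The following is the definition of \citet{ACIW22}, written in terms of the amount of envy.

\begin{definition}[EF1]
Let $e=u_i(\pi(j))-u_i(\pi(i))$. Agent $i$ \emph{strongly envies} agent $j$ in $\pi$ if
\begin{equation}\label{eq:envy}
e>0,\qquad u_i(o)<e\ \text{ for all }o\in\pi(j),\qquad u_i(o)>-e\ \text{ for all }o\in\pi(i).
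\end{equation}
An allocation is \emph{EF1} if no agent strongly envies another.
\end{definition}

Let $C=\{o\in O: u_i(o)<0\text{ for all }i\in N\}$ be the set of \emph{common chores}. Every PO allocation $\pi$ satisfies
\begin{equation}\label{eq:waste}
u_i(o)\ge 0\qquad\text{for all }i\in N\text{ and }o\in\pi(i)\setminus C,
\end{equation}
since otherwise $i$ could pass $o$ to an agent who does not dislike it.

Agents $i$ and $j$ \emph{disagree on chores} if there are $X,Y\subseteq C$ with $u_i(X)>u_i(Y)$ and $u_j(X)<u_j(Y)$. They are \emph{proportional on chores} if there is $\lambda>0$ with $u_i(o)=\lambda u_j(o)$ for all $o\in C$. Agents who are proportional on chores do not disagree on them.

The \emph{capped utility} of agent $i$ is $\cu_i(\pi)=\min\{u_i(\pi(i)),0\}$. All our proofs use the following intermediate notion.

\begin{definition}[Settled allocation]
An allocation is \emph{settled} if it is PO and no agent with non-negative utility strongly envies another agent.
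\end{definition}

\section{Finding an EF1 and PO Allocation for Any Number of Agents}
This section is devoted to the following theorem.

\begin{theorem}\label{thm:many}
For any number of agents with additive utilities, an EF1 and PO allocation exists if at least one of the following holds:
\begin{itemize}
\item[(a)] some allocation gives every agent non-negative utility;
\item[(b)] no two agents disagree on chores.
\end{itemize}
\end{theorem}

We treat agents with non-negative and with negative utility separately. For the former we use the following rule, which we call \emph{settling} an allocation $\pi$. Among the allocations $\sigma$ with $\cu_i(\sigma)\ge\cu_i(\pi)$ for all $i\in N$:
\begin{enumerate}
\item maximize $\sum_{i\in N}\cu_i(\sigma)$;
\item subject to this, maximize the number of agents with positive utility;
\item subject to this, maximize the product of the positive utilities.
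\end{enumerate}
By construction, settling lowers no capped utility. The next lemma holds in every instance.

\begin{lemma}\label{lem:settle}
Settling any allocation produces a settled allocation.
\end{lemma}
\begin{proof}
Let $\sigma$ be the result. A Pareto-improvement of $\sigma$ is again a candidate for the rule, and it lowers neither of the first two objectives. If it helps an agent with negative utility, it raises the first objective. If it helps an agent with zero utility, it raises the second. Otherwise it raises the third. Hence $\sigma$ is PO.

Suppose that $i$ strongly envies $j$ and that $a=u_i(\sigma(i))\ge0$. Put $b=u_i(\sigma(j))=a+e>0$ and $c=u_j(\sigma(j))$. We have $c>0$, since otherwise handing all of $\sigma(j)$ to $i$ would be a Pareto-improvement.

We partition $\sigma(j)$ into parts whose utilities for $i$ lie strictly between $0$ and $e$. List the items of $\sigma(j)$ in non-decreasing order of $u_i$. The first part is the shortest prefix with positive utility for $i$; it exists because $b>0$. Its utility is at most that of its last item, which is therefore positive, and is less than $e$ by \eqref{eq:envy}. Each later item has utility in $(0,e)$ and forms a part by itself.

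The numbers $u_j(X)-\frac cb\,u_i(X)$ sum to zero over the parts $X$. So some part $X$ has $u_j(X)\le cx/b$, where $x=u_i(X)$ and $0<x<e\le b$. Move $X$ from $j$ to $i$. Then $i$ has utility $a+x>0$ and $j$ has utility at least $c(b-x)/b>0$, so no capped utility changes. If $a=0$, the number of agents with positive utility grows. If $a>0$, this number is unchanged, and the product of the two utilities is at least
\[
\frac cb\,(a+x)(b-x)=ac+\frac cb\,x(e-x)>ac.
\]
Both cases contradict the choice of $\sigma$.
\end{proof}

For an envious agent with negative utility we use a different move. She takes over the envied bundle, keeps her own goods, and leaves the other agent with common chores only. The other agent's new utility then depends only on her opinion of the common chores.

\begin{lemma}\label{lem:exchange}
Suppose that $i$ strongly envies $j$ in a PO allocation $\pi$ and that $a=u_i(\pi(i))<0$. Let $R=\pi(i)\cup\pi(j)$. Then there is a set $Y\subseteq\pi(i)\cap C$ with
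\[
u_i(Y)>a\qquad\text{and}\qquad u_i(R\setminus Y)>a.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:waste}, $u_i(\pi(i)\cap C)\le a<u_i(\emptyset)$. Let $Y\subseteq\pi(i)\cap C$ be inclusion-maximal with $u_i(Y)>a$. Then some $o\in(\pi(i)\cap C)\setminus Y$ satisfies $u_i(Y)+u_i(o)\le a$, so $u_i(Y)<a+e$ by \eqref{eq:envy}. Since $u_i(R)=2a+e$, we get $u_i(R\setminus Y)>a$.
\end{proof}

These two lemmas give the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:many}]
(a) Settle an allocation that gives everybody non-negative utility. All utilities remain non-negative, so the result is EF1 and PO by Lemma~\ref{lem:settle}.

(b) We compare agents by counting the sets of common chores that they would rather have than their own bundles. Fix $\varepsilon>0$ with $\varepsilon\sum_{o\in O}|u_i(o)|<1$ for all $i$, and put
\[
\mathcal P_i(\pi)=\{X\subseteq C: u_i(X)>\cu_i(\pi)\},\qquad
s_i(\pi)=|\mathcal P_i(\pi)|-\varepsilon\,\cu_i(\pi).
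\]
The \emph{score} $s_i(\pi)$ is a strictly decreasing function of $\cu_i(\pi)$, and
$|\mathcal P_i(\pi)|\le s_i(\pi)<|\mathcal P_i(\pi)|+1$.
Choose $\pi$ so that its vector of scores, sorted in non-increasing order, is lexicographically smallest. Settling raises no score, so we may take $\pi$ to be settled.

Suppose that $i$ strongly envies $j$. Then $a=u_i(\pi(i))<0$. Take $R$ and $Y$ from Lemma~\ref{lem:exchange}. Let $\sigma$ give $R\setminus Y$ to $i$ and $Y$ to $j$, with all other bundles unchanged. Since $\cu_i(\sigma)>a$, we have $s_i(\sigma)<s_i(\pi)$.

Next, $\cu_j(\sigma)=u_j(Y)$. If $X\in\mathcal P_j(\sigma)$, then $u_j(X)>u_j(Y)$. As $i$ and $j$ do not disagree on chores, $u_i(X)\ge u_i(Y)>a$. Thus $\mathcal P_j(\sigma)\subseteq\mathcal P_i(\pi)$. The inclusion is strict, because $Y$ belongs to the second family and not to the first. Hence
\[
s_j(\sigma)<|\mathcal P_j(\sigma)|+1\le|\mathcal P_i(\pi)|\le s_i(\pi).
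\]
Both new scores are below $s_i(\pi)$, and no other score changes. The sorted vector has therefore decreased lexicographically, a contradiction.
\end{proof}

In case (a), the rule is simply maximum Nash welfare among the allocations with non-negative utilities, with the usual treatment of zeros. The next example, a variant of the construction of \citet{MS26}, shows that fPO cannot be guaranteed.

\begin{example}\label{ex:fpo}
Consider three agents and four items.
\begin{center}
\begin{tabular}{rcccc}
\toprule
 & $g$ & $c$ & $s$ & $s'$\\
\midrule
Agent 1: & $6$ & $-6$ & $1$ & $1$\\
Agent 2: & $5$ & $-6$ & $1$ & $1$\\
Agent 3: & $5$ & $-6$ & $2$ & $2$\\
\bottomrule
\end{tabular}
\end{center}
All agents are proportional on chores, and giving everything to agent 1 leaves nobody with negative utility.

Suppose that an allocation is EF1 and maximizes welfare for positive weights $w$. If $g$ and $c$ have different holders, the holder of $c$ strongly envies the holder of $g$. Indeed, her own bundle is worth at most $-2$, and at most $4$ without $c$, while the other bundle is worth at least $5$, and at least $0$ after any removal. So a single agent $k$ holds both items. She holds $c$, so $w_k$ is the smallest weight. She also holds $g$, which forces $k=1$ and $w_1\le w_2,w_3\le\frac65w_1$. Then $2w_3>\max\{w_1,w_2\}$, so agent 3 receives both $s$ and $s'$. Agent 2 receives nothing and strongly envies agent 3, a contradiction.
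\end{example}

\section{Finding an EF1 and PO Allocation for Three Agents}
With three agents, one agent may disagree with the others in any way.

\begin{theorem}\label{thm:three}
For three agents with additive utilities, two of whom are proportional on chores, an EF1 and PO allocation exists.
\end{theorem}

The plan is to guarantee the two proportional agents enough utility that they cannot strongly envy the third, and then to make the third agent's capped utility as large as possible. If she is still strongly envious, Lemma~\ref{lem:exchange} yields a set $Y$ of chores. When the other two find $Y$ light, one of them takes it. When they find it heavy, she takes it herself.

\begin{proof}
Rescaling a utility function affects neither EF1 nor PO. So assume that $u_1$ and $u_2$ coincide on subsets of $C$, and write $v$ for this common function. For $i\in\{1,2\}$, let $i'$ be the other agent in $\{1,2\}$. Put
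\[
p(\pi)=\bigl(\min\{\cu_1(\pi),\cu_2(\pi)\},\ \max\{\cu_1(\pi),\cu_2(\pi)\}\bigr),
\]
and compare pairs lexicographically.

A \emph{witness} is a pair $(\rho,i)$ in which $\rho$ is settled and $i\in\{1,2\}$ strongly envies agent 3 in $\rho$. With $t=u_i(\rho(i))<0$ and $h=\cu_{i'}(\rho)$, its \emph{key} is
\[
\kappa=\begin{cases}(h,t)&\text{if }h\le t,\\ (t,0)&\text{if }h>t.\end{cases}
\]
If $h>t$, then $p(\pi)>\kappa$ means that both entries of $p(\pi)$ exceed $t$. If $h\le t$, it means that both entries exceed $h$, or that both are at least $h$ and one exceeds $t$. In either case we have:
\begin{itemize}
\item[(K1)] $p(\rho)\le\kappa$.
\item[(K2)] If one of $\cu_1(\pi),\cu_2(\pi)$ exceeds $t$ and the other is at least $h$, then $p(\pi)>\kappa$.
\item[(K3)] The inequality $p(\pi)>\kappa$ is preserved when one of $\cu_1(\pi),\cu_2(\pi)$ is replaced by a number in $(t,0]$.
\end{itemize}

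If witnesses exist, fix a witness $(\rho,i)$ with the largest key, let $t,h,\kappa$ refer to it, and put $\mathcal A=\{\pi: p(\pi)>\kappa\}$. Otherwise let $\mathcal A$ consist of all allocations. The set $\mathcal A$ contains the allocation that gives everything to agent 3. Choose $\pi\in\mathcal A$ to maximize $\cu_3(\pi)$ and, subject to this, $p(\pi)$. Settling lowers neither quantity, so we may take $\pi$ to be settled. We show that $\pi$ is EF1.

\emph{Agents 1 and 2 do not strongly envy agent 3.} Otherwise $\pi$ would give a witness. By (K1) its key would be at least $p(\pi)>\kappa$, contrary to the choice of $\kappa$.

\emph{Agents 1 and 2 do not strongly envy each other.} Suppose that one of them does, and let $a<0$ be her utility. Take $R$ and $Y$ from Lemma~\ref{lem:exchange}, give her $R\setminus Y$, and give the other agent $Y$. Since $v(Y)>a$, both now have utility above $a$. This raises the first entry of $p$ without affecting agent 3, a contradiction.

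\emph{Agent 3 does not strongly envy anybody.} Suppose that she strongly envies $j\in\{1,2\}$, and let $a=u_3(\pi(3))<0$. With $R=\pi(3)\cup\pi(j)$, Lemma~\ref{lem:exchange} gives $Y\subseteq\pi(3)\cap C$ such that $u_3(Y)>a$ and $u_3(R\setminus Y)>a$. For a contradiction, it suffices to find an allocation in $\mathcal A$ that gives her one of these two sets.

If there is no witness, or if $v(Y)>t$, modify $\pi$ by giving $Y$ to $j$ and $R\setminus Y$ to agent 3. The result lies in $\mathcal A$, trivially in the first case and by (K3) in the second.

Now let $v(Y)\le t$. This time we modify the witness $\rho$. Put
\[
R'=\rho(i)\cup\rho(3),\qquad e=u_i(\rho(3))-t,\qquad r=-v(Y\cap\rho(i'))\ge0,\qquad D=(\rho(i)\cap C)\setminus Y.
\]
Let $Q\subseteq D$ be inclusion-maximal with $-v(Q)\le r$, and define
\[
\sigma(3)=Y,\qquad \sigma(i')=(\rho(i')\setminus Y)\cup Q,\qquad \sigma(i)=R'\setminus(Y\cup Q).
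\]
Compared with $\rho$, agent $i'$ gains $r+v(Q)\ge0$, so $\cu_{i'}(\sigma)\ge h$. By (K2), it remains to show that $u_i(\sigma(i))>t$.
\begin{itemize}
\item If $Q=D$, then $\sigma(i)=(\rho(i)\setminus C)\cup(\rho(3)\setminus Y)$. By \eqref{eq:waste} and $Y\subseteq C$, we get $u_i(\sigma(i))\ge u_i(\rho(3))>t$.
\item Otherwise take $o\in D\setminus Q$. Maximality gives $-v(Q)-v(o)>r$, and \eqref{eq:envy} gives $v(o)>-e$. Hence $-v(Q)>r-e$. Also $v(Y\cap R')=v(Y)+r\le t+r$. Therefore
\[
u_i(\sigma(i))=(2t+e)-v(Y\cap R')-v(Q)>(2t+e)-(t+r)+(r-e)=t.
\]
\end{itemize}
Thus $\sigma\in\mathcal A$ and $\cu_3(\sigma)>a$, a contradiction.
\end{proof}

The allocations of Theorems~\ref{thm:many} and~\ref{thm:three} can be found by standard dynamic programming.

\begin{proposition}
For fixed $n$ and integer item utilities in $[-U,U]$, an EF1 and PO allocation can be found in time polynomial in $m$ and $U$ whenever one exists.
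\end{proposition}
\begin{proof}
The \emph{signature} of a partial allocation $\pi$ records, for all $i,j\in N$, the number $u_i(\pi(j))$ and the largest and smallest elements of $\{0\}\cup\{u_i(o):o\in\pi(j)\}$. There are at most $(2mU+1)^{n^2}(U+1)^{2n^2}$ signatures. When a further item is assigned, the new signature is determined by the old one and that assignment. We can therefore process the items one at a time, keeping one partial allocation for each attainable signature. At the end, EF1 can be read off a signature by \eqref{eq:envy}, and PO can be tested by comparing its utility vector with those of all other attainable signatures.
\end{proof}

\section{Finding a Nearly EF1 and PO Allocation for Three Arbitrary Agents}
We now drop all assumptions other than additivity.

\begin{theorem}\label{thm:five}
For three agents with additive utilities and any agent $k$, there is a PO allocation in which $k$ neither strongly envies nor is strongly envied by another agent. In this allocation, at most one ordered pair of agents violates EF1.
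\end{theorem}

The main step combines two allocations with strong envy in opposite directions. The combination helps both envious agents and protects the third agent, even though her two bundles may be unrelated.

\begin{lemma}\label{lem:pair}
Let $N=\{i,j,\ell\}$ and let $\pi,\pi'$ be PO. Suppose that $i$ strongly envies $j$ in $\pi$, that $j$ strongly envies $i$ in $\pi'$, and that $a=u_i(\pi(i))$ and $b=u_j(\pi'(j))$ are negative. Then some allocation $\sigma$ satisfies
\[
u_i(\sigma(i))>a,\qquad u_j(\sigma(j))>b,\qquad u_\ell(\sigma(\ell))\ge\min\{u_\ell(\pi(\ell)),u_\ell(\pi'(\ell))\}.
\]
\end{lemma}
\begin{proof}
Let $\theta$ be the minimum in the statement. We construct two allocations that are both good enough for $i$ and $\ell$, and show that one of them is good enough for $j$.

Put $R=\pi(i)\cup\pi(j)$, $R'=\pi'(i)\cup\pi'(j)$ and $Z=O\setminus(R\cup R')$. Apply Lemma~\ref{lem:exchange} to both allocations to obtain $Y\subseteq\pi(i)\cap C$ and $Y'\subseteq\pi'(j)\cap C$. Put $K=R\setminus Y$ and $K'=R'\setminus Y'$. Then
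\[
\pi(\ell)=Z\cup(Y'\setminus R)\cup(K'\setminus R),\qquad
\pi'(\ell)=Z\cup(Y\setminus R')\cup(K\setminus R').
\]
The statement is symmetric in $(i,\pi)$ and $(j,\pi')$, so assume that $u_\ell(Y\setminus R')\ge u_\ell(Y'\setminus R)$. Define
\[
F=Y'\setminus R,\qquad L_1=Z\cup(Y\setminus R')\cup(K'\setminus R),\qquad L_2=Z\cup(K\setminus R').
\]
Our assumption gives $u_\ell(L_1)\ge u_\ell(\pi(\ell))\ge\theta$. Since $Y\subseteq C$, we also have $u_\ell(L_2)\ge u_\ell(\pi'(\ell))\ge\theta$. Moreover,
\begin{equation}\label{eq:sum}
u_\ell(L_1)+u_\ell(L_2)+u_\ell(F)=u_\ell(\pi(\ell))+u_\ell(\pi'(\ell))\ge2\theta.
\end{equation}

Let $F_1\subseteq F$ be inclusion-maximal with $u_\ell(L_1\cup F_1)\ge\theta$. If $F_1=F$, put $F_2=\emptyset$. Otherwise choose $o\in F\setminus F_1$ and put $F_2=F\setminus(F_1\cup\{o\})$. In the latter case $u_\ell(L_1\cup F_1\cup\{o\})<\theta$, so \eqref{eq:sum} gives $u_\ell(L_2\cup F_2)>\theta$. Thus $u_\ell(L_2\cup F_2)\ge\theta$ in both cases. Consider the following two allocations.
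\begin{center}
\begin{tabular}{cccc}
\toprule
 & agent $i$ & agent $\ell$ & agent $j$\\
\midrule
$\sigma_1$ & $K$ & $L_1\cup F_1$ & $(Y\cap R')\cup(F\setminus F_1)$\\
$\sigma_2$ & $Y$ & $L_2\cup F_2$ & $(K\cap R')\cup(K'\setminus R)\cup(F\setminus F_2)$\\
\bottomrule
\end{tabular}
\end{center}
Each row is a partition, because $O$ is the disjoint union of $Z$, $K$, $Y$, $K'\setminus R$ and $F$. In each row, $i$ has utility above $a$ and $\ell$ has utility at least $\theta$.

The two bundles of $j$ lie in $R'$ and together contain each item of $R'$ once, except that $o$, if it was chosen, appears twice. Let $e'=u_j(\pi'(i))-b>0$, so that $u_j(R')=2b+e'$. If $o$ was chosen, then $o\in\pi'(j)$, and \eqref{eq:envy} gives $u_j(o)>-e'$. In both cases,
\[
u_j(\sigma_1(j))+u_j(\sigma_2(j))>2b.
\]
Hence $j$ has utility above $b$ in $\sigma_1$ or in $\sigma_2$.
\end{proof}

To select the two allocations, we use the combinatorial lemma of \citet{Sca67} on primitive sets. The form below is part of the ``no-bullying lemma'' of \citet{PV18}.

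\begin{lemma}[Scarf]\label{lem:scarf}
Let $T$ be a non-empty finite set with a linear order $\prec_i$ for each $i\in N$, and let $\gamma\colon T\to N$ be any map. Then there is a non-empty set $S\subseteq T$ such that no $x\in T$ satisfies $x\succ_i\min_{\prec_i}S$ for all $i\in\gamma(S)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Let $T$ be the set of settled allocations; it is non-empty by Lemma~\ref{lem:settle}. For each agent $i$, let $\prec_i$ order $T$ by increasing $\cu_i$. Among allocations with equal $\cu_i$, those with strong envy between the other two agents come first. Remaining ties are broken arbitrarily.

Suppose that every $\pi\in T$ has a pair $(i,j)$ with $k\in\{i,j\}$ such that $i$ strongly envies $j$. Fix one such pair for each $\pi$, and put $\gamma(\pi)=i$. Take $S$ from Lemma~\ref{lem:scarf}, and for each $i\in\gamma(S)$ choose $\pi^i\in S$ with $\gamma(\pi^i)=i$. As $\pi^i$ is settled, $\cu_i(\pi^i)<0$. We contradict the lemma by finding $\sigma\in T$ with $\sigma\succ_i\pi^i$ for all $i\in\gamma(S)$.

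If $\gamma(S)\ne N$, give all items to an agent outside $\gamma(S)$ and settle. The result $\sigma$ has $\cu_i(\sigma)=0$ for all $i\in\gamma(S)$, as required.

So let $\gamma(S)=N$. In $\pi^k$, agent $k$ strongly envies some agent $j$. The pair fixed for $\pi^j$ involves $k$, so $j$ strongly envies $k$ in $\pi^j$. Let $\ell$ be the third agent, and put
\[
\theta=\min\{\cu_\ell(\pi^k),\cu_\ell(\pi^j)\},\qquad T_\theta=\{\pi\in T:\cu_\ell(\pi)\ge\theta\}.
\]
Let $a$ be the largest utility of $k$ in an allocation of $T_\theta$ in which she strongly envies $j$. Let $b$ be the largest utility of $j$ in an allocation of $T_\theta$ in which she strongly envies $k$. Then $\cu_k(\pi^k)\le a<0$ and $\cu_j(\pi^j)\le b<0$.

Apply Lemma~\ref{lem:pair} to two allocations attaining $a$ and $b$, and settle the result. We obtain $\sigma\in T_\theta$ with $\cu_k(\sigma)>a$ and $\cu_j(\sigma)>b$. Hence $\sigma\succ_k\pi^k$ and $\sigma\succ_j\pi^j$. By the definition of $a$ and $b$, there is no strong envy between $j$ and $k$ in $\sigma$. Our tie-breaking therefore places $\sigma$ above whichever of $\pi^k,\pi^j$ attains $\theta$ in the order $\prec_\ell$. For agent $\ell$, this comparison serves in place of the one with $\pi^\ell$: we have $\sigma\succ_i\min_{\prec_i}S$ for all three agents $i$, contradicting Lemma~\ref{lem:scarf}.

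Thus some settled allocation has no strong envy involving $k$. The other two agents cannot both envy each other, since swapping their bundles would be a Pareto-improvement. So at most one ordered pair violates EF1.
\end{proof}

\section{Discussion}
By Theorem~\ref{thm:many}, an instance without an EF1 and PO allocation must have two features: every allocation leaves somebody with negative utility, and some agents disagree on the common chores. With three agents, moreover, no two of them can be proportional on chores.

The statement that we could not prove or disprove is that EF1 and PO are compatible for all three-agent instances. The proof of Theorem~\ref{thm:five} handles strong envy running in opposite directions between two agents. To remove the last violation in the same way, one would also have to handle three allocations whose strong envies form a cycle. The corresponding version of Lemma~\ref{lem:pair} is false.

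\begin{example}
Take indices modulo 3. There is one good $g$, worth $5$ to everyone, and there are three pairs of chores $S_1,S_2,S_3$. Agent $i$ has utility $-1$ for each chore in $S_i$, $-2$ for each chore in $S_{i-1}$, and $-7$ for each chore in $S_{i+1}$. Let $\pi^i$ give $S_i$ to agent $i$, nothing to agent $i+1$, and the rest to agent $i+2$. Their utilities are $-2$, $0$ and $-1$, and $i$ strongly envies $i+1$. Checking the three possible holders of $g$ shows that $\pi^i$ is PO.

However, no allocation gives all three agents utility above $-2$. Each agent without $g$ could hold at most one chore, taken from her own pair. This would leave the holder of $g$ with utility at most $5-2-2-7=-6$.
\end{example}

This instance does have an EF1 and PO allocation: give each agent her own pair of chores, and give $g$ to anyone. Here the envy towards the holder of $g$ is removed by deleting a good, a possibility that Lemma~\ref{lem:exchange} does not exploit. A complete solution for three agents would presumably have to use it. It would also be interesting to know whether Theorem~\ref{thm:three} extends to any number of agents of whom all but one are proportional on chores, and whether our allocations can be computed in polynomial time.

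\end{document}
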